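\documentclass[11pt, a4paper]{amsart}

\usepackage{amsfonts,amsmath,amssymb,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Aut}{\mathrm{Aut}}

\title{A short proof of the quantum Sabidussi theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\textbf{Abstract.} We give a short, elementary proof that the quantum automorphism group of a lexicographic product of finite graphs is the free wreath product of those of the factors exactly when Sabidussi's conditions hold. The graphs need not be regular.\bigskip

\section{Introduction}

The symmetric group $S_n$ has a quantum analogue $S_n^+$, constructed by Wang \cite{Wa}. Its quantum subgroups include the quantum automorphism groups of graphs on $n$ vertices, introduced by Bichon \cite{Bi1} and, in the form used here, by Banica \cite{Ba}. A basic way to compute them is to decompose the graph as a product.

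For the lexicographic product $X\circ Y$, in which each vertex of $Y$ is replaced by a copy of $X$ called a fibre, there is an inclusion
$$\Aut(X)\wr\Aut(Y)\subset\Aut(X\circ Y).\qquad(*)$$
Sabidussi \cite{Sa} determined when $(*)$ is an equality. In the quantum version of $(*)$ the left-hand side becomes Bichon's free wreath product \cite{Bi2}. Equality was proved for disjoint copies of a connected graph \cite{Bi2,BB1}, then for regular graphs under a spectral hypothesis \cite{BB2}, and then by Chassaniol \cite[Theorem 4.5]{Ch} for all regular graphs satisfying Sabidussi's conditions. \'Arnad\'ottir, van Dobben de Bruyn, Kar, Roberson and Zeman \cite{ADKRZ} removed the regularity assumption.

The difficulty is to show that quantum automorphisms preserve the fibres. In \cite{Ch} this is done through a series of summation identities which depend on regularity, followed by a case analysis that is hardest when $X$ and its complement are both connected. In \cite{ADKRZ} it is shown that the Weisfeiler--Leman algorithm distinguishes all pairs of vertices inside a fibre from all pairs meeting two fibres, and a result of \cite{LMR} is then applied. The first round of the algorithm is described by a table of triangle counts, and the pairs it leaves undistinguished need a further argument.

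\medskip

The purpose of this note is to give a simpler proof of the theorem, in the generality of \cite{ADKRZ}. We count a single quantity, the number of other vertices adjacent to exactly one of two given vertices, and we treat one vertex $a$ of $Y$ at a time. The count shows that only the twins of $a$ can obstruct the preservation of the fibre over $a$. These twins are either all adjacent to $a$ or all non-adjacent to $a$. So we may always work with the edges of $X$ alone, or with its non-edges alone, and Sabidussi's conditions say that the ones available to us connect $X$. The hard case of \cite{Ch} and the further rounds of \cite{ADKRZ} are then not needed. The remaining algebra is also shortened: one block commutator formula gives the morphisms in both directions.

Several ingredients are borrowed. The reduction to a key lemma, the projections $P_a(j)$, their propagation along edges and the formula for the inverse morphism come from \cite{Ch}, which builds on \cite{Bi2}. The idea of detecting twins by comparing a count with the size of a fibre appears in \cite[Section 5]{Ch} and \cite[Section 3.2]{ADKRZ}. Lemma \ref{inv} is a special case of a standard principle, see \cite{LMR}. Everything we use is proved below, apart from the construction of the quantum groups named in the statement.

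\medskip

Sections 2 and 3 contain the definitions and one preliminary lemma. In Section 4 we state the theorem and deduce it from the key lemma, which is proved in Section 5.

\section{Quantum permutation algebras and free wreath product}

We work with unital $C^*$-algebras and unital $*$-morphisms. The letter $E$ stands for a square matrix with all entries equal to $1$.

\begin{defin}
A square matrix $u$ over a $C^*$-algebra is a \emph{magic unitary} if its entries are projections and each row and each column has sum $1$. A \emph{quantum permutation algebra} is a $C^*$-algebra $A$ generated by the entries of a given magic unitary $u$, and admitting a morphism $\Delta:A\to A\otimes A$ with $\Delta(u_{ij})=\sum_k u_{ik}\otimes u_{kj}$.
\end{defin}

Projections with sum $1$ are pairwise orthogonal. Hence two entries in different positions of one row, or of one column, of a magic unitary have product $0$, and any partial sum of a row or column is a projection.

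Quantum permutation algebras are Woronowicz algebras, that is, algebras of functions on compact quantum groups \cite{Wa}. A morphism between two of them which sends one generating matrix entrywise to the other respects $\Delta$, so it is a morphism of Woronowicz algebras.

\begin{defin}[\cite{Bi2,BB1}]\label{fwp}
Let $(A,u)$ and $(B,v)$ be quantum permutation algebras. Take one copy $(A^{(a)},u^{(a)})$ of $(A,u)$ for each row index $a$ of $v$. The \emph{free wreath product} $A*_wB$ is the quotient of the full free product of $B$ and all the $A^{(a)}$ by the relations
$$u^{(a)}_{ij}v_{ab}=v_{ab}u^{(a)}_{ij}\qquad\text{for all } i,j,a,b.$$
It is a quantum permutation algebra, with generating magic unitary $w_{ia,jb}=u^{(a)}_{ij}v_{ab}$.
\end{defin}

\section{Quantum automorphism group of a graph}

Graphs are finite, nonempty, undirected and without loops or multiple edges. We use the same letter for a graph $X$ and its vertex set. We write $\sim$ for adjacency, $X^c$ for the complement, and $d_X=(d_X(x,x'))$ for the adjacency matrix.

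\begin{defin}[\cite{Ba}]
The algebra $A(X)$ is the universal $C^*$-algebra generated by the entries of a magic unitary, indexed by $X$, that commutes with $d_X$. It is a quantum permutation algebra, and the associated quantum group is the \emph{quantum automorphism group} of $X$.
\end{defin}

We say that a vertex $z$ \emph{separates} $x$ and $x'$ if $z\notin\{x,x'\}$ and $z$ is adjacent to exactly one of $x,x'$. Let $s_X(x,x')$ be the number of such vertices. As a matrix,
$$s_X=d_Xd_{X^c}+d_{X^c}d_X.$$

\begin{lem}\label{inv}
Let $u$ be a magic unitary commuting with $d_X$. If $u_{xy}u_{x'y'}\neq0$, then
$$d_X(x,x')=d_X(y,y')\qquad\text{and}\qquad s_X(x,x')=s_X(y,y').$$
\end{lem}

\begin{proof}
We have $uE=E=Eu$, so $u$ commutes with $d_{X^c}=E-I-d_X$, and hence with $s_X$. For $T=d_X$ or $T=s_X$, orthogonality in the column $y'$ and in the row $x$ gives
$$T(x,x')\,u_{xy}u_{x'y'}=u_{xy}\,(Tu)_{xy'}\,u_{x'y'}=u_{xy}\,(uT)_{xy'}\,u_{x'y'}=T(y,y')\,u_{xy}u_{x'y'}.\qedhere$$
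\end{proof}

\section{Lexicographic products}

From now on $X$ and $Y$ are graphs, and $p=|X|$.

\begin{defin}
The \emph{lexicographic product} $X\circ Y$ is the graph on $X\times Y$ in which $(i,a)\sim(j,b)$ when either $a\sim b$, or $a=b$ and $i\sim j$. The set $X\times\{a\}$ is the \emph{fibre} over $a$.
\end{defin}

Two distinct vertices of $Y$ are \emph{twins} if no vertex separates them. Let $S_Y$ be the set of pairs of non-adjacent twins, and $T_Y$ the set of pairs of adjacent twins. These are the pairs of distinct vertices with the same open, respectively closed, neighbourhood. Sabidussi's conditions are
\begin{equation}\tag{S}\label{S}
(S_Y\neq\emptyset\ \Rightarrow\ X\text{ is connected})\quad\text{and}\quad(T_Y\neq\emptyset\ \Rightarrow\ X^c\text{ is connected}).
\end{equation}

Let $Z$ be the generating magic unitary of $A(X\circ Y)$, and let $u^{(a)}$, $v$, $w$ be the matrices over $A(X)*_wA(Y)$ given by Definition \ref{fwp}.

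\begin{theorem}[\cite{Ch} for regular graphs, \cite{ADKRZ} in general]\label{main}
If $X$ and $Y$ satisfy \eqref{S}, then $Z_{ia,jb}\mapsto u^{(a)}_{ij}v_{ab}$ defines an isomorphism of Woronowicz algebras
$$A(X\circ Y)\simeq A(X)*_wA(Y).$$
\end{theorem}

The converse is checked in Remark \ref{conv}. For the proof, we cut a magic unitary $M$ indexed by $X\times Y$ into the $p\times p$ blocks $M^{ab}=(M_{ia,jb})_{i,j\in X}$.

\begin{defin}
The magic unitary $M$ is \emph{fibred} if, for all $a,b\in Y$, the row sums and the column sums of $M^{ab}$ are all equal to one element $m_{ab}$. We call $m=(m_{ab})$ the \emph{quotient} of $M$.
\end{defin}

\begin{lem}[Key lemma]\label{key}
If \eqref{S} holds, then every magic unitary commuting with $d_{X\circ Y}$ is fibred.
\end{lem}

We postpone its proof to Section 5. The next lemma does not require \eqref{S}.

\begin{lem}\label{block}
Let $M$ be a fibred magic unitary with quotient $m$.
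\begin{enumerate}
\item The matrix $m$ is a magic unitary, and $m_{ac}M_{ia,jb}=M_{ia,jb}m_{ac}=\delta_{bc}M_{ia,jb}$.
\item The matrix $M$ commutes with $d_{X\circ Y}$ if and only if $m$ commutes with $d_Y$ and every block $M^{ab}$ commutes with $d_X$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The expression $m_{ac}=\sum_kM_{ia,kc}$, a partial sum of the row $(i,a)$, shows that $m_{ac}$ is a projection, that $\sum_cm_{ac}=1$, and that the product formula holds. The expression $m_{ac}=\sum_iM_{ia,kc}$ shows that $\sum_am_{ac}=1$.

(2) The $(a,b)$ block of $d_{X\circ Y}$ is $\delta_{ab}d_X+d_Y(a,b)E$, and $EM^{ab}=M^{ab}E=m_{ab}E$. So the $(a,b)$ block of the commutator $[d_{X\circ Y},M]$ is
$$[d_X,M^{ab}]+[d_Y,m]_{ab}\,E,\qquad\text{where}\quad [d_Y,m]_{ab}=\sum_{c\sim a}m_{cb}-\sum_{c\sim b}m_{ac}.$$
Multiply all entries by $m_{ab}$. By (1), the term $[d_X,M^{ab}]$ is unchanged, while the term $[d_Y,m]_{ab}E$ becomes $0$ because $Y$ has no loops. Hence the block vanishes if and only if both terms vanish.
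\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The magic unitary $w$ is fibred with quotient $v$. Its blocks $u^{(a)}v_{ab}$ commute with $d_X$, and $v$ commutes with $d_Y$. By Lemma \ref{block}, $w$ commutes with $d_{X\circ Y}$, so there is a surjective morphism of Woronowicz algebras
$$\Phi:A(X\circ Y)\to A(X)*_wA(Y),\qquad Z_{ia,jb}\mapsto w_{ia,jb}.$$

By the key lemma $Z$ is fibred. Let $m$ be its quotient, and put $z^{(a)}=\sum_bZ^{ab}$. The entries of $z^{(a)}$ are partial row sums of $Z$, hence projections, and each row and column of $z^{(a)}$ has sum $\sum_bm_{ab}=1$. By Lemma \ref{block}, the magic unitaries $z^{(a)}$ and $m$ commute with $d_X$ and $d_Y$ respectively, and
$$z^{(a)}_{ij}m_{ab}=Z_{ia,jb}=m_{ab}z^{(a)}_{ij}.$$
Thus $u^{(a)}_{ij}\mapsto z^{(a)}_{ij}$ and $v_{ab}\mapsto m_{ab}$ define a morphism $\Psi:A(X)*_wA(Y)\to A(X\circ Y)$. The last display says that $\Psi\Phi$ fixes every $Z_{ia,jb}$. So $\Phi$ is also injective.
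\end{proof}

\begin{remark}\label{conv}
If \eqref{S} fails, the two algebras are not isomorphic, for the same reason as in the classical case \cite{Sa}. Suppose that $(a,a')\in S_Y$ and that $X$ has a component $C\neq X$. Exchanging $(i,a)$ with $(i,a')$ for all $i\in C$ is an automorphism of $X\circ Y$ whose permutation matrix is not fibred. If instead $T_Y\ne\emptyset$ and $X^c$ is disconnected, apply this to $(X\circ Y)^c=X^c\circ Y^c$.

The characters of $A(X\circ Y)$ are given by the finitely many permutation matrices of automorphisms of $X\circ Y$. The surjection $\Phi$ was constructed without \eqref{S}, and it maps the characters of $A(X)*_wA(Y)$ injectively to fibred permutation matrices of this kind. So $A(X)*_wA(Y)$ has strictly fewer characters than $A(X\circ Y)$.
\end{remark}

\begin{example}
The path $L$ on four vertices is not regular. It has no twins, and both $L$ and $L^c$ are connected. Hence, for every graph $G$,
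$$A(L\circ G)\simeq A(L)*_wA(G)\qquad\text{and}\qquad A(G\circ L)\simeq A(G)*_wA(L).$$
\end{example}

\section{Proof of the key lemma}

Let $M$ be a magic unitary commuting with $d_{X\circ Y}$. Fix $b\in Y$, and denote the column sums of the block $M^{ab}$ by
$$P_a(j)=\sum_{i\in X}M_{ia,jb}\qquad(a\in Y,\ j\in X).$$
Note that $\sum_aP_a(j)=1$ for every $j$.

\begin{lem}\label{twins}
If $a\neq a'$ and $P_a(j)P_{a'}(k)\neq0$, then $a$ and $a'$ are twins and $d_Y(a,a')=d_X(j,k)$.
\end{lem}

\begin{proof}
There are $i,i'\in X$ with $M_{ia,jb}M_{i'a',kb}\neq0$. By Lemma \ref{inv}, each of $d_{X\circ Y}$ and $s_{X\circ Y}$ takes the same value on the pair $(i,a),(i',a')$ as on the pair $(j,b),(k,b)$. For $d_{X\circ Y}$, this says that $d_Y(a,a')=d_X(j,k)$.

A vertex separating $(j,b)$ and $(k,b)$ lies in the fibre over $b$ and differs from $(j,b)$. So fewer than $p$ vertices separate this pair, and therefore fewer than $p$ separate $(i,a)$ and $(i',a')$. But if some $c\in Y$ separated $a$ and $a'$, then all $p$ vertices of the fibre over $c$ would separate $(i,a)$ and $(i',a')$. Hence $a$ and $a'$ are twins.
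\end{proof}

\begin{proof}[Proof of Lemma \ref{key}]
Fix $a\in Y$. Let $j,k\in X$, and suppose that $a$ has no twin $a'$ with $d_Y(a,a')=d_X(j,k)$. By Lemma \ref{twins}, $P_a(j)P_{a'}(k)=0=P_{a'}(j)P_a(k)$ for all $a'\neq a$, so
\begin{equation}\tag{$\dagger$}\label{prop}
P_a(j)=P_a(j)\sum_{a'}P_{a'}(k)=P_a(j)P_a(k)=\sum_{a'}P_{a'}(j)P_a(k)=P_a(k).
\end{equation}

If $a'$ and $a''$ are distinct twins of $a$, then $d_Y(a,a')=d_Y(a'',a')=d_Y(a'',a)$, because $a'$ does not separate $a,a''$ and $a''$ does not separate $a,a'$. So one of the following holds.
\begin{itemize}
\item The vertex $a$ has no twin. Then \eqref{prop} holds for all $j,k$.
\item It has twins, none of them adjacent to it. Then \eqref{prop} holds along every edge of $X$, and $X$ is connected by \eqref{S}.
\item It has twins, all of them adjacent to it. Then \eqref{prop} holds along every edge of $X^c$, and $X^c$ is connected by \eqref{S}.
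\end{itemize}
In each case $P_a(j)$ is independent of $j$. As $a$ and $b$ were arbitrary, each block of $M$ has constant column sums.

Since $d_{X\circ Y}$ is a symmetric scalar matrix, the transpose of $M$ is also a magic unitary commuting with it. So each block of $M$ has constant row sums as well. The two constants agree, both being $1/p$ times the sum of all entries of the block.
\end{proof}

\begin{remark}
Let $X$ be a hexagon and let $Y$ consist of two isolated vertices. Two opposite vertices of one fibre are non-adjacent and are separated by four vertices, and the same is true of two vertices in different fibres. So the invariants of Lemma \ref{inv} do not distinguish all pairs inside a fibre from all pairs meeting two fibres. The proof above never has to do so: in this example it looks only at the edges of $X$.
\end{remark}

\end{document}
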